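# A cube-root law for the synchronization threshold of gap-junction-coupled neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong gap junctions stabilize both periodic and chaotic synchronous firing, but the rigorous thresholds known for general firing patterns are set by the large negative conductance that generates spikes. We show that this conductance drops out when gating is slow. For a neuron with one fast voltage and any number of gates slower by a factor $\epsilon$, we bound the largest transversal Lyapunov exponent along every orbit. If the gates are restorative and the folds are jump points, a coupling $K\epsilon^{1/3}$ stabilizes synchronous firing, periodic or not, on any connected network. With an arbitrarily weak common noise, the coupling $K[\epsilon\ln(1/\sigma)]^{1/3}$ suffices for all nondegenerate folds, where $\sigma$ is the noise amplitude. An exact limit of the transversal Floquet multipliers shows that the exponent $1/3$ is optimal. For modified Hodgkin-Huxley neurons with small capacitance and weak noise, we obtain an explicit threshold independent of the spike current.

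PACS numbers: 05.45.Xt, 87.19.lm, 02.30.Hq

---

Hippocampal interneurons fire together during fast rhythms, and they are linked by gap junctions [1]. How strong must these junctions be? Yoshioka [2] addressed this question by computing transversal Lyapunov exponents [3] for the modified Hodgkin-Huxley (MHH) equations [4]. He found numerically that sufficiently strong junctions stabilize synchrony between 5 and 15 °C, for chaotic as well as periodic firing. At the six temperatures he displayed, 0.05 mS/cm² was enough. This is nearly two orders of magnitude below the peak negative conductance of the spike current.

Rigorous theory has not reached such weak couplings for general firing patterns. Lyapunov-function methods prove global synchronization of many neuron models at strong coupling [5–7], but they treat all orbits alike. An equilibrium with negative slope conductance $-\alpha_*$ is transversally unstable for couplings below $\alpha_*$ once gating is slow enough. Hence no criterion valid for all orbits can give a threshold that vanishes with the gating speed. Theories of weakly coupled relaxation oscillators [8–10] reach small couplings, but they assume periodic firing.

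The closest work is that of Avery, Carter, de Rijk and Scheel [11]. They resolved the passage of linear perturbations through folds for periodic wave trains of the FitzHugh-Nagumo equation. In a variant of that model they found an instability at wavenumbers of order $\epsilon^{1/6}$, which corresponds to a diffusive damping of order $\epsilon^{1/3}$. Thus the scale $\epsilon^{1/3}$ is already present in their work, for periodic waves with one slow variable.

Here we prove that a coupling of this size is *sufficient* for stability, without assuming periodicity and for any number of slow variables (Theorems 1 and 2). We then show that it is in general necessary (Theorem 3), by a counterpart of the fold calculation in [11]. We borrow three ideas: measuring voltage differences as time lags [8], subtracting the quasi-static response of a fast variable [12], and using noise to expel orbits from repelling branches [13].

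We consider $N\ge2$ neurons obeying

$$\dot v_i=f(v_i,w_i)+I(t)+\sum_j g_{ij}(v_j-v_i),\qquad \dot w_i=\epsilon h(v_i,w_i),\tag{1}$$

with $w_i\in\mathbb R^m$ and $0<\epsilon\le1$. The capacitance is absorbed in the time unit. The conductances $g_{ij}=g_{ji}\ge0$ form a connected graph. The common input is $C^1$ with $|I|,|\dot I|\le\epsilon^2$, and $I=0$ is the autonomous case. The functions $f,h$ are $C^2$ near $\Omega=[v_-,v_+]\times W$, where $W$ is compact and convex. We assume that $\Omega$ is forward invariant for an isolated neuron.

A synchronous state is an orbit $(v,w)$ of an isolated neuron in $\Omega$. Diagonalizing the graph Laplacian reduces the transversal perturbations to

$$\dot y=(f_v-g)y+f_wz,\qquad \dot z=\epsilon(h_vy+h_wz),\tag{2}$$

where $g$ runs over the nonzero Laplacian eigenvalues. For the all-to-all network of [2], $g$ is the coupling parameter itself. Let $\lambda^\perp(g)$ be the largest Lyapunov exponent of (2). Our stability results hold for all $g$ above a threshold, so only the smallest nonzero eigenvalue matters, whatever $N$ is.

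Along the orbit put $u=\dot v$, $\alpha=f_v$ and $q=f_wh+\dot I/\epsilon$. Then

$$\dot u=\alpha u+\epsilon q,\qquad \dot\alpha=f_{vv}u+O(\epsilon).\tag{3}$$

We write $\langle\cdot\rangle$ for the upper limit of time averages, and $\nu=\langle|u|\rangle$ for the mean speed of the voltage. Fix a norm on $\mathbb R^m$, with matrix measure $\mu(A)=\lim_{t\downarrow0}(\|1+tA\|-1)/t$. The positive constants $C,c$ depend only on the neuron model and the norm.

Let $b=1/(32\max\{1,\sup_\Omega|f_{vv}|\})$. Given $\Delta>0$, we call $t$ a *canard time* if

$$\alpha>\Delta/4\quad\text{and}\quad |u|<b\Delta\alpha.\tag{4}$$

At such times the neuron lingers near a repelling branch of $f=0$. Let $\chi$ be the indicator of (4), and $p=\langle\chi\rangle$.

**Theorem 1.** *Put $s=1/(g-\min\{\alpha,\Delta/4\})$ and $M=h_w+s\,h_vf_w$. There are constants $K,C$ such that, whenever $g\ge\Delta\ge K\epsilon^{1/3}$, every orbit satisfies*

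$$\lambda^\perp(g)\le\epsilon\langle\mu(M)\rangle+C\epsilon(\epsilon+\nu)(\Delta^{-2}+\Delta^{-3})+Cp.\tag{5}$$

*Proof.* Put $\beta=\Delta^{-1}+\Delta^{-2}$. Taking $K$ large makes $\epsilon\beta$ and $\epsilon\beta/\Delta$ as small as we wish. Differential inequalities are meant almost everywhere.

First, we construct a weight that anticipates spikes. On an interval $J$ starting at $t_0$, let $F(v)=f(v,w(t_0))+I(t_0)$. Then $|u-F(v)|\le C\epsilon|J|$, so $|u|\le u\,\mathrm{sgn}F(v)+C\epsilon|J|$. Integrating, and changing variables to $v$ in the first term, gives

$$\int_J|u|\,dt\le v_+-v_-+C\epsilon|J|^2.\tag{6}$$

Set $\delta=b\Delta^2/8$, $r=|u|+\delta$, and

$$R(t)=\int_t^\infty r(t')e^{-\Delta(t'-t)/2}dt'=\frac{2\delta}{\Delta}+R_1(t).$$

Equation (6) with $|J|=1/\Delta$ gives $R_1\le C$. Since $\dot R_1=\Delta R_1/2-|u|$, we have $\langle R_1\rangle=2\nu/\Delta$. Using $|u|+\epsilon\le Cr$, we obtain

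$$R/r\le C\beta,\qquad \big\langle(|u|+\epsilon)R/r\big\rangle\le C(\epsilon+\nu)/\Delta.\tag{7}$$

Second, we remove the quasi-static part of $y$. With $e=y-sf_wz$, Eq. (2) becomes

$$\dot z=\epsilon(Mz+h_ve),\qquad
\dot e=(\alpha-g)e+s(\alpha-\tfrac\Delta4)_+f_wz-\frac{d(sf_w)}{dt}z-sf_w\dot z.$$

Here $0<s\le4/(3\Delta)$ and $|\dot s|\le s^2|\dot\alpha|$. By (4),

$$(\alpha-\Delta/4)_+\le |u|/(b\Delta)+C\chi.$$

Consequently

$$\frac{d|e|}{dt}\le\Big(\alpha-g+\frac{C\epsilon}{\Delta}\Big)|e|+S\|z\|,\qquad S=C\beta(|u|+\epsilon)+\frac{C\chi}{\Delta}.$$

The positive part of $\alpha$ is almost cancelled by the growth of $r$. Indeed, (3) gives

$$\alpha-\frac{\dot r}{r}\le\frac{\alpha\delta+C\epsilon}{r}\le\frac{3\Delta}{8}+C\chi+\frac{C\epsilon}{\Delta^2}.$$

Since $g\ge\Delta$, it follows that

$$\frac{d}{dt}\frac{|e|}{r}\le\Big(-\frac\Delta2+C\chi\Big)\frac{|e|}{r}+\frac{S\|z\|}{r}.$$

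Because $\dot R=\Delta R/2-r$, the quantity $E=R|e|/r$ satisfies

$$\dot E\le-|e|+C\chi E+S\|z\|R/r.$$

Third, let $C_1=1+\sup_\Omega\|h_v\|$ and $\mathcal V=\|z\|+2C_1\epsilon E$. This is equivalent to $|y|+\|z\|$ with time-independent constants. We have

$$\dot{\mathcal V}\le\epsilon\mu(M)\|z\|-C_1\epsilon|e|+C\chi\mathcal V+C\epsilon S\mathcal VR/r.$$

Replacing $\|z\|$ by $\mathcal V$ in the first term costs at most $C\epsilon(1+\Delta^{-1})\beta\cdot C_1\epsilon|e|$, which the second term absorbs. Therefore

$$\dot{\mathcal V}/\mathcal V\le\epsilon\mu(M)+C\epsilon\beta(|u|+\epsilon)R/r+C\chi.$$

Averaging with (7) proves (5). ∎

The first term of (5) is controlled by the condition

$$\mu(h_w+s\,h_vf_w)\le-\gamma<0\quad\text{on }\Omega,\ \text{ for all }0\le s\le1/g_0.\tag{8}$$

Here $g_0=0$ means that all $s\ge0$ are allowed. The slope $f_v$ does not occur in (8), so a current that depends on voltage alone has no effect on $g_0$. We verify (8) for concrete neurons below.

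Under (8), the first term of (5) is at most $-\gamma\epsilon$ for $g\ge g_0+\Delta$. For large $\Delta$ there are no canard times and the second term is small. Thus (5) contains stability at strong coupling, for every $\epsilon\le1$. Our main concern is small $\Delta$.

A *fold* is a point of $\Omega$ where $f=f_v=0$. It is *nondegenerate* if $f_{vv}\ne0$, and a *jump point* if $f_{vv}\,f_wh>0$. By *weak noise* we mean the common input

$$I(t)=\frac{\sigma}{\pi}\,\xi_{\lfloor t\rfloor}\sin^2\pi t,\qquad 0<\sigma\le\epsilon^2,$$

where the $\xi_j$ are independent and uniform on $[-1,1]$.

**Theorem 2.** *Assume (8). There are $K,\Delta_0>0$ such that, in each of the following cases, $\Delta\le\Delta_0$ implies*

$$\lambda^\perp(g)\le-\gamma\epsilon/2\qquad\text{for all }g\ge g_0+\Delta.$$

*(a) $I=0$, all folds are jump points, the orbit has $f_v\le0$ at least once, and $\Delta=K\epsilon^{1/3}$.*

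*(b) $I$ is weak noise, all folds are nondegenerate, and $\Delta=K[\epsilon\ln(1/\sigma)]^{1/3}$.*

*(c) $I$ is weak noise, the folds are arbitrary, and $\Delta=K\max\{[\epsilon\ln(1/\sigma)]^{1/3},\epsilon^{1/6}\}$.*

*In (b) and (c) the conclusion holds almost surely for each initial state.*

Case (a) excludes only orbits confined forever to the region of negative slope conductance. In (b) and (c), noise as small as $e^{-c/\epsilon}$ is allowed. The proof rests on two lemmas, which control $\nu$ and $p$.

**Lemma 1.** *Every orbit has $\nu\le C\epsilon^{1/2}$. If all folds are nondegenerate and $\epsilon$ is small, then $\nu\le C\epsilon$.*

*Proof.* The first claim is (6) with $|J|=\epsilon^{-1/2}$.

For the second, compactness gives $|f+I|+|f_v|+|f_{vv}|\ge3c_0>0$ on $\Omega$. Split $\{t\in(0,t_*):u\ne0\}$ into maximal intervals $J$. On each, $v$ is monotone, with amplitude $A=\int_J|u|\,dt$. The at most two intervals touching $0$ or $t_*$ contribute $O(1)$ to $\int_0^{t_*}|u|\,dt$. Those with $A\le\Lambda\epsilon|J|$ contribute at most $\Lambda\epsilon t_*$, where $\Lambda\ge1$ is a large constant. Call the remaining intervals fast.

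On a fast interval, $u$ vanishes at both ends. If $|J|\le1$, Eq. (3) would give $|u|\le C\epsilon$, which is impossible for large $\Lambda$. Hence $|J|>1$ and $A>\epsilon$.

At the two ends $\dot u=\epsilon q$ has opposite signs, in the weak sense, so $q$ vanishes somewhere on $\bar J$. Also, $w$ moves by at most $CA$. Thus $|f_w(\tilde v,w(t))\,h(v(t),w(t))|\le CA$ for $t\in J$ and all $\tilde v\in v(J)$. With $F$ as in the proof of (6), this gives

$$|u-F(v)|\le\delta_J:=CA^2/\Lambda\quad\text{on }J.$$

In particular, $F$ vanishes at the initial voltage, $|F|\le\delta_J$ at the final voltage, and $F\,\mathrm{sgn}\,u\ge-\delta_J$ in between.

Suppose $A\le A_0$, a small constant independent of $\Lambda$. The mean value theorem gives $|F|+|F'|\le CA$ on $v(J)$, so $|F''|\ge2c_0$ there. If $F''$ had the sign of $u$, then at the midpoint of $v(J)$ we would have

$$F\,\mathrm{sgn}\,u\le\delta_J/2-c_0A^2/4<-\delta_J$$

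for large $\Lambda$, a contradiction. By uniform continuity of $f_{vv}$, we conclude that $f_{vv}u\le-c_0|u|$ on $J$.

Suppose instead $A>A_0$. Since $F$ cannot vanish on an interval, compactness gives $\int_{v(J)}|F|\,dv\ge c_1>0$. Hence $\int_Ju^2dt\ge c_1-C/\Lambda\ge c_1/2$ for large $\Lambda$. On the other hand, $\frac{d}{dt}\int_{v_-}^vf\,d\tilde v=u^2+O(\epsilon)$, so $\int_0^{t_*}u^2dt\le C(1+\epsilon t_*)$. These intervals therefore have total amplitude at most $C(1+\epsilon t_*)$.

Finally, (3) gives $\int_0^{t_*}f_{vv}u\,dt=O(1+\epsilon t_*)$. All other intervals have already been bounded, so the same bound holds for the fast intervals with $A\le A_0$. ∎

**Lemma 2.** *Let $K\epsilon^{1/3}\le\Delta\le1$ with $K$ large, and let $L=\lfloor c\Delta^2/\epsilon\rfloor$ with $c$ a small constant. Let $t$ be a canard time, and $t_1$ the last earlier time with $\alpha=\Delta/8$ ($t_1=0$ if there is none). Then $|u|\le b\Delta\alpha$ on $[t_1,t]$. If $\alpha(t_1)=\Delta/8$, the first time $t_2>t_1$ with $\alpha=\Delta/4$ satisfies $t_2-t_1\ge L$.*

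*Proof.* Put $D=|u|/\alpha$ and $B=\sup|f_{vv}|$. While $\alpha\ge\Delta/8$ and $D\le b\Delta$, we have $BD\le\alpha/4$, and (3) gives

$$\dot D\ge\alpha D-BD^2-C\epsilon/\Delta\ge\alpha D/2-C\epsilon/\Delta.$$

The right side is positive near $D=b\Delta$. Going backward from $t$, $D$ therefore stays below $b\Delta$.

It follows that $\dot\alpha\le B\alpha D+C\epsilon\le2B\dot D+C\epsilon/\Delta$. Integration over $[t_1,t_2]$ yields $\Delta/8\le\Delta/16+C\epsilon(t_2-t_1)/\Delta$. ∎

*Proof of Theorem 2.* By Lemma 1, the second term of (5) is at most $C\epsilon/K^3\le\gamma\epsilon/4$. A small $\Delta_0$ forces $\epsilon$ to be small, so it suffices to show $p\le\epsilon^2$.

In case (a), suppose a canard time follows a time with $\alpha\le0$. On the interval $[t_1,t_2]$ of Lemma 2, both $f$ and $f_v$ are small. Hence $f_{vv}$ and $q$ have a common sign and are bounded away from zero. Replacing $v$ by $-v$ if necessary, we take them positive. Solving (3) backward gives

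$$u(t_1)\le\Delta^2e^{-\Delta L/8}-c\,\frac{\epsilon}{\Delta}\big(1-e^{-\Delta L/4}\big).$$

With $x=\Delta^3/\epsilon=K^3$, the first term is at most $(\epsilon/\Delta)xe^{-cx}$. For large $K$ we get $u(t_1)\le-c\epsilon/\Delta$. Then $\dot\alpha(t_1)\le-c\epsilon/\Delta+C\epsilon<0$, contradicting the definition of $t_1$. Thus $p=0$.

In cases (b) and (c), fix $t\ge L$ and $j=\lceil t-L\rceil$, and fix all $\xi_i$ with $i\ne j$. Suppose that two values $\xi>\xi'$ of $\xi_j$ both make $t$ a canard time. By Lemma 2, both orbits have $\alpha\ge\Delta/8$ on $[t-L,t]$. Note that $e^{-\Delta L}\le\sigma^{cK^3}$. Solving (3) backward therefore gives $|u|\le C\epsilon/\Delta$ on $[t-L,t-L/2]$ for both orbits.

Let $(Y,Z)$ be the difference of the two orbits, which vanishes at time $j$. Variation of constants over one time unit gives

$$c\sigma(\xi-\xi')\le Y\le C\sigma,\qquad \|Z\|\le C\epsilon Y\qquad\text{at time }j+1.$$

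Take a small constant $c_2$. As long as $0<Y\le c_2\Delta$ and $\|Z\|\le c_2\Delta Y$, the mean value theorem gives $\dot Y\ge\Delta Y/16$. Then $\|\dot Z\|\le C\epsilon Y<c_2\Delta\dot Y$, so the condition on $Z$ persists. Up to time $t-L/2$ we also have $\dot Y\le C\epsilon/\Delta$. Hence $Y\le C\epsilon/\Delta^2<c_2\Delta$, and the condition on $Y$ persists too. Therefore, for large $K$,

$$\xi-\xi'\le C\sigma^{-1}e^{-\Delta(L/2-2)/16}\le\sigma\le\epsilon^2.$$

So the conditional probability that $t$ is a canard time is at most $\epsilon^2$.

Now put $X_n=L^{-1}\int_{nL}^{(n+1)L}\chi\,dt$. It depends only on the $\xi_i$ with $i<(n+1)L$. Its conditional mean, given those with $i<(n-1)L$, is at most $\epsilon^2$. Apply the strong law for bounded martingale differences separately to even and odd $n$. This gives $p\le\epsilon^2$ almost surely. ∎

We next examine the critical scale $g\sim\epsilon^{1/3}$, with $I=0$. A *relaxation cycle* is a closed curve in the interior of $\Omega$ in which $n$ slow segments alternate with $n$ jumps. On a slow segment, $f=0$ and $w'=h$, where the prime refers to the slow time $\epsilon t$. The segment has $f_v<0$ until it ends, after a finite slow time, at a jump point. The following jump runs at constant $w$, in the direction of the sign of $f_{vv}$, to the next zero of $f$. There the next slow segment begins.

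Let $\Phi_j$ be the propagator of

$$z'=(h_w-h_vf_w/f_v)z\tag{9}$$

along the $j$th slow segment. It is finite: near the fold $v'=-q/f_v$, so $1/f_v$ is integrable in slow time. Let $h_j^-$ and $h_j^+$ be the values of $h$ at the start and end of the following jump. Evaluating derivatives of $f$ at the fold, define

$$S_j(k)=1+\Theta\Big(\frac{k}{\omega_j}\Big)\frac{(h_j^+-h_j^-)f_w}{f_wh_j^-},\qquad \omega_j=\Big(\frac{f_{vv}\,f_wh_j^-}{2}\Big)^{1/3},$$

$$\Theta(\kappa)=\frac1{\mathrm{Ai}'(a_1)^2}\int_0^\infty e^{-\kappa x}\,\mathrm{Ai}(a_1+x)^2dx.$$

Here $a_1$ is the largest zero of the Airy function. The function $\Theta$ decreases from $\Theta(0)=1$ to $\Theta(\infty)=0$.

**Theorem 3.** *Let periodic orbits go once around a relaxation cycle and converge to it as $\epsilon\to0$, and let $g\epsilon^{-1/3}\to k\in[0,\infty)$. Then one Floquet multiplier of (2) tends to zero, and the others tend to the eigenvalues of $\Pi(k)=S_n(k)\Phi_n\cdots S_1(k)\Phi_1$.*

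*Proof.* Consider first a stretch of slow motion, entered at time $t_0$, on which $\alpha\le-c<0$. There

$$|y(t)|\le|y(t_0)|e^{-c(t-t_0)}+C\sup\|z\|,$$

so $y(t_0)$ affects $z$ only by $O(\epsilon|y(t_0)|)$. The orbit follows the slow segment by Tikhonov's theorem. After the initial layer, variation of constants gives $u/\epsilon=-q/\alpha+o(1)$ and $y=-f_wz/\alpha+o(1)$, and $z$ follows (9) in the limit.

It remains to cross a fold. We drop the index $j$, take $f_{vv},q>0$, and write $v^-$, $v^+$ for the voltages at the ends of the jump. Fix a small $d>0$. Let $t_0$ and $t_1$ now be the times at which $v=v^--d$ and $v=v^-+d$.

At $t_0$ we have $u\asymp\epsilon/d$. The inequality $\dot u\ge-Cdu+c\epsilon$ keeps $u\ge c\epsilon/d$ during the passage. Hence $\epsilon(t_1-t_0)\le Cd^2$ and $\dot\alpha\asymp u$. The lag $\ell=\epsilon y/u$ obeys exactly

$$\dot\ell=-g\ell+\frac{\epsilon q}{u}\Big(\frac{f_wz}{q}-\ell\Big),\qquad \dot z=h_v\ell u+\epsilon h_wz.\tag{10}$$

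The first equation gives $|\ell|\le|\ell(t_0)|+C\sup\|z\|$. The second then shows that $z$ changes by $O(d)$ on $[t_0,t_1]$. Let $\ell_0=f_wz(t_0)/(f_wh^-)$, with $f_w$ taken at the fold. Both $\ell(t_0)$ and $f_wz/q$ equal $\ell_0+O(d)+o(1)$, so

$$\ell(t_1)=\ell_0\int e^{-g(t_1-t)}d\Psi(t)+O(d)+o(1).\tag{11}$$

Here $\Psi$ is the distribution function equal to $\exp(-\int_t^{t_1}\epsilon q/u\,dt')$ on $[t_0,t_1]$ and to zero before $t_0$.

To find the limit of $\Psi$, we use the classical fold scaling [14]:

$$\omega_\epsilon=\epsilon^{1/3}\omega,\qquad \tau=\omega_\epsilon t,\qquad \alpha=2\omega_\epsilon V,\qquad u=\epsilon(f_wh^-)U/\omega_\epsilon.$$

On bounded sets, (3) converges to $V_\tau=U$, $U_\tau=2VU+1$. While $\alpha<0$, the product $|\alpha|u$ decreases whenever it exceeds $\epsilon q$. Hence $|\alpha|u\le C\epsilon$, and $0<U\le C$ until $V=-1$.

Take the time at which $V=-1$ as origin. Every subsequential limit then solves the limiting system for all past times, with $V\le-1$. After a shift of $\tau$, it satisfies $V_\tau=V^2+\tau$, so $V=-\psi_\tau/\psi$ with $\psi_{\tau\tau}=-\tau\psi$. Any component of $\mathrm{Bi}(-\tau)$ in $\psi$ would make $V$ positive as $\tau\to-\infty$. Thus we may take $\psi=\mathrm{Ai}(-\tau)$, and $V$ blows up at $\tau_*=-a_1$.

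For $\alpha\ge0$ we have $du/d\alpha\ge c\alpha$, so $u\ge c\alpha^2$. After $V$ reaches a large value $\Lambda$, the remaining scaled time until $t_1$ is therefore $O(\Lambda^{-1})$, and the remaining part of $\int\epsilon q/u\,dt$ is $O(\Lambda^{-3})$. So $t_1$ corresponds to $\tau_*$ in the limit. Since $(U\psi^2)_\tau=\psi^2$, we obtain

$$\Psi\to\exp\Big(-\int_\tau^{\tau_*}\frac{d\tau'}{U}\Big)=\frac{U\psi^2}{\psi_\tau(\tau_*)^2}.$$

This is a probability distribution with density $\psi^2/\mathrm{Ai}'(a_1)^2$. The integral in (11) therefore tends to $\Theta(k/\omega)$.

From $v^-+d$ to $v^+-d$, the speed $u$ is bounded below independently of $\epsilon$. By (10), $\ell$ changes by $o(1)$, and $z$ gains $\ell(t_1)(h^+-h^-)+O(d)+o(1)$. At the end $\epsilon|y|=|\ell|u=O(d)$, which affects $z$ on the next slow stretch by only $O(d)$.

Letting $\epsilon\to0$ and then $d\to0$, we find that the passage multiplies $z$ by $S(k)$. Base the monodromy inside a slow segment. It converges to $(y,z)\mapsto(-f_w\tilde\Pi z/f_v,\tilde\Pi z)$, where $\tilde\Pi$ is a cyclic rearrangement of the product $\Pi(k)$. The eigenvalues converge as claimed. ∎

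Theorem 3 shows that the exponent in Theorem 2(a) cannot be improved, even for stable firing. Take $m=1$, $f=F(v)-w$ and $h=v-w/2$. Then (8) holds with $g_0=0$ and $\gamma=1/2$. Let $F$ be smooth, with $F'>0$ on $(-1,3)$, $F'<0$ outside $[-1,3]$, and

$$F(-2)=F(3)=0,\quad F(-1)=F(4)=-1,\quad F''(3)=-2/3,\quad F''(-1)>0.$$

If $|F|$ grows superlinearly, a large rectangle $|v|\le v_+$, $|w|\le2v_+$ is invariant. Both folds are jump points, and a stable relaxation oscillation exists for small $\epsilon$ [14].

The values $(h^-,h^+)$ are $(-1/2,9/2)$ at the lower fold and $(3,-2)$ at the upper fold. Also, $\omega_1^3=F''(-1)/4$ and $\omega_2=1$. For $m=1$, each $\Phi_j$ is the ratio of the final and initial values of $h$ on its segment. Writing $\Theta_j=\Theta(k/\omega_j)$, we get

$$\Pi(k)=\Big[\Theta_1-\tfrac19(1-\Theta_1)\Big]\Big[\Theta_2-\tfrac32(1-\Theta_2)\Big].$$

Choose $k$ so that $\Theta_2\le1/20$. Then choose $F''(-1)$ so large that $\Theta_1\ge9/10$. This gives $\Pi(k)<-1.2$. For this fixed neuron and all small $\epsilon$, synchrony is unstable at $g=k\epsilon^{1/3}$ and stable for all $g\ge K\epsilon^{1/3}$.

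We now verify (8) for two families of neurons. First, call the gates *restorative* if each $h_i$ depends only on $(v,w_i)$ and

$$\partial_vh_i\ge0,\qquad \partial_{w_i}h_i\le-\gamma,\qquad \partial_{w_i}f=-\bar g_i\,\zeta(v,w),$$

with constants $\bar g_i>0$ and a common factor $\zeta\ge0$. The FitzHugh-Nagumo model is of this kind. So is any neuron with instantaneous inward currents and slow potassium currents $\bar g_iw_i(v-E_K)$, if the opening rates increase and the closing rates decrease with $v$.

In the variables $Z_i=\bar g_iz_i$, the matrix in (8) acts as

$$Z_i'=-d_iZ_i-\beta_i\sum_jZ_j,\qquad d_i\ge\gamma,\quad\beta_i\ge0.$$

Use the norm $\|Z\|=\max_{\mathcal S}|\sum_{i\in\mathcal S}Z_i|$, where $\mathcal S$ runs over index sets. Suppose $\mathcal S$ attains the maximum with a positive sum. Then $Z_i\ge0$ on $\mathcal S$ and $\sum_jZ_j\ge0$. Hence $\sum_{i\in\mathcal S}Z_i'\le-\gamma\|Z\|$, and negative sums are symmetric. Thus **restorative gates satisfy (8) with $g_0=0$**, and the thresholds in Theorem 2 vanish as gating becomes slow (for noise with $\epsilon\ln(1/\sigma)\to0$).

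Second, consider the MHH neuron, which also has a slow regenerative current. With the parameters of [2,4], it is given by $w=(a_r,a_{sd},a_{sr})$, $P=v+90$, $Q=50-v$, and

$$f=-0.1(v+60)+\rho\big[(1.5\,m_d+0.25\,a_{sd})Q-(2a_r+0.4\,a_{sr})P\big],$$

$$h=\Big(\frac{m_r-a_r}{2},\ \frac{m_{sd}-a_{sd}}{10},\ \frac{0.003\,\rho\,a_{sd}Q-0.17\,a_{sr}}{20}\Big).$$

Here $m_d=m_r=(1+e^{-(v+25)/4})^{-1}$, $m_{sd}=(1+e^{-0.09(v+40)})^{-1}$ and $\rho=1.3^{(T-25)/10}$. The parameter $\epsilon$ is the capacitance times $3^{(T-25)/10}$. As in [4], $a_{sr}$ is driven by the current $I_{sd}$; the $I_{sr}$ printed in that place in [2] appears to be a misprint. The box $-90\le v\le50$, $0\le a_r,a_{sd}\le1$, $0\le a_{sr}\le2.5\rho$ is invariant.

**Proposition.** *For $T\le15$ °C, the MHH neuron satisfies (8) with $g_0=1.7\rho$ mS/cm² and $\gamma=7\times10^{-4}$, whatever the amplitude and shape of the spike activation $m_d\ge0$.*

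*Proof.* We have $\rho\le0.77$ and $\rho s\le0.59$. Put $(X,Y,Z)=\rho(2z_r,\,0.25z_{sd},\,0.4z_{sr})$ and $y=s[QY-P(X+Z)]$. The matrix in (8) acts as

$$X'=-\frac X2+\rho\frac{dm_r}{dv}y,\qquad 10Y'=-Y+\frac\rho4\frac{dm_{sd}}{dv}y,\qquad Z'=0.0085(G-Z),$$

where $G=(0.0048/0.17)\rho\,(QY-\rho a_{sd}y/4)$. Use the norm $\max\{4|Y|,|Z|,|X+Z|\}$, and consider its sphere of radius 4. There $|y|\le s(Q+4P)$. Since $P+Q=140$,

$$|G|\le0.0218\,(1.15\,Q+0.59\,P)\le3.6.$$

By symmetry it suffices to check three faces.

On $Z=4$, we have $Z'\le-0.0034$.

On $Y=1$, put $x=0.045(v+40)$. From $\cosh^2x\ge1+x^2$,

$$(Q+4P)\frac{dm_{sd}}{dv}\le0.0225\,\frac{290+67|x|}{1+x^2}\le0.0225\times294.$$

Hence $10Y'\le-1+0.98$, so $4Y'\le-0.008$.

On $X+Z=4$, we have $X\ge0$ and $y\le s(-310-5v)$. Also $dm_r/dv\le e^{(v+25)/4}/4$. The function $(-310-5v)e^{(v+25)/4}$ is largest at $v=-66$, which gives $\rho(dm_r/dv)y\le2\times10^{-4}$. Therefore

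$$(X+Z)'\le-X/2+2\times10^{-4}+0.0085(X-0.4)\le-0.003.$$

Dividing by the radius 4 proves (8). ∎

Theorem 1 with large $\Delta$ now proves the qualitative claim of [2] on its whole temperature range: sufficiently strong gap junctions stabilize every synchronous orbit. Theorem 2(c) gives more. Any $g>1.7\rho$, and in particular any $g\ge1.31$ mS/cm², suffices under weak noise once $\epsilon\ln(1/\sigma)$ is small. For comparison, $f_v$ reaches $6.28\rho-0.1$ in the box, at $v=-25$ with closed gates. That value grows without bound with the spike conductance, while our threshold does not change.

In summary, we have bounded the transversal Lyapunov exponent of slowly gated neurons along arbitrary orbits. Outside canard episodes, the fast negative conductance enters only through a correction of relative size $(\epsilon+\nu)/\Delta^3$. For restorative gates and jump-type folds, a coupling of order $\epsilon^{1/3}$ is sufficient for periodic and chaotic firing alike, and no smaller order is sufficient in general. Weak noise extends the sufficiency to all nondegenerate folds, at the cost of the factor $[\ln(1/\sigma)]^{1/3}$.

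These results have limits. Like those of [2], they concern infinitesimal perturbations, whereas [5–7] give global convergence at much stronger coupling. The small thresholds are asymptotic in $\epsilon$, and we have not computed $K$. We therefore do not prove the numerical value 0.05 mS/cm² at the physiological capacitance of the MHH model. Whether the logarithm in Theorem 2(b) can be removed also remains open.
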